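\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ny}{\mathcal{N}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Directional maximal functions beyond $L^2$]{Sharp bounds beyond $L^2$ for directional maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ and $1<p<3-\frac2n$, we determine up to constants the $L^p(\R^n)$-norm of the maximal function over all line segments whose directions lie in an equidistributed subset of $\Sp^{n-1}$. The same upper bound holds for maximal directional singular integrals, and the Hilbert transform attains it. The proof rests on an almost-orthogonality principle in which the frequency space, rather than the direction set, is divided.
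\end{abstract}

\maketitle

\section{Introduction}
We study the $L^p$-norms, for $p>2$, of two operators attached to a finite set $\om\subset\Sp^{n-1}$. The first is
\[ M_\om f=\sup_{v\in\om}M_vf,\qquad M_vf(x)=\sup_{h>0}\frac1{2h}\int_{-h}^h|f(x-tv)|\,dt. \]
For the second, fix $m\in C^\infty(\R\setminus\{0\})$ with $|m^{(j)}(s)|\leq C_j|s|^{-j}$ for all $j\geq0$, and put
\[ T_\om f=\sup_{v\in\om}|T_vf|,\qquad \wh{T_vf}(\xi)=m(v\cdot\xi)\wh f(\xi). \]
The choice $m=-i\sgn$ gives the maximal directional Hilbert transform $H_\om$.

The central conjecture about these operators is that their $L^n(\R^n)$-norms are $O_\epsilon((\#\om)^\epsilon)$. By interpolation, this amounts to
\begin{equation}\label{eqn:conj}
\norm{M_\om}_{L^p}+\norm{T_\om}_{L^p}\les_\epsilon(\#\om)^{\frac{n-p}{p(n-1)}+\epsilon},\qquad 1<p\leq n.
\end{equation}
Call $\om$ \emph{equidistributed} if it is a maximal $\delta$-separated subset of $\Sp^{n-1}$ for some $0<\delta<1$, so that $\#\om\sim\delta^{1-n}$. For such sets and $n\geq3$, Kim \cite{Kim} proved \eqref{eqn:conj} at $p=2$ with $\epsilon=0$. He pointed out that no sharp bound seemed to be known for any $p>2$. We obtain such bounds in every dimension, again with $\epsilon=0$. Throughout, implicit constants may depend on $n$, $m$, the Lebesgue exponents and $\epsilon$.

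\begin{theorem}\label{thm:main}
Let $n\geq3$ and $1<p<3-\frac2n$. If $\om\subset\Sp^{n-1}$ is equidistributed, then
\[ \norm{M_\om}_{L^p(\R^n)}\les(\#\om)^{\frac{n-p}{p(n-1)}}\quad\text{and}\quad\norm{T_\om}_{L^p(\R^n)}\les(\#\om)^{\frac{n-p}{p(n-1)}}. \]
\end{theorem}

The reverse inequalities hold for $M_\om$ and $H_\om$, for every equidistributed $\om$. Indeed, if $\delta$ is small and $f=\ind_{B(0,2\delta)}$, then $M_\om f$ and $H_\om f$ are $\ges\delta$ on $\{\frac12\leq|x|\leq1\}$, so the norms are $\ges\delta^{1-n/p}$. For larger $p$ we get the following bound, whose exponent is sharp at $p=3-\frac2n$.

\begin{cor}\label{cor:large}
Let $n\geq3$, $3-\frac2n\leq p<\infty$ and $\epsilon>0$. If $\om$ is equidistributed, then $\norm{M_\om}_{L^p}+\norm{T_\om}_{L^p}\les(\#\om)^{\frac{n-2}{np}+\epsilon}$.
\end{cor}

In the plane, \eqref{eqn:conj} holds with logarithmic bounds. This is due to Str\"omberg \cite{Str} and Katz \cite{Katz} for $M_\om$, and to Demeter \cite{Dem0} for $T_\om$. Alfonseca, Soria and Vargas \cite{ASV} reproved Katz's theorem through an almost-orthogonality principle.

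For $n\geq3$, work on general direction sets has concentrated on $L^2$. Nearly sharp bounds were proved for single-scale averages by Demeter \cite{Dem} and Di Plinio--Parissis \cite{DP}, and for $H_\om$ by Kim--Pramanik \cite{KP}. Recently Di Plinio--Parissis \cite{DPc} treated $M_\om$ and $T_\om$ in $\R^3$. See \cite{DPs} for a survey. For general equidistributed sets and $p>2$, the best earlier exponent known to us is $\frac{n-2}{p(n-1)}$, which comes from interpolating Kim's theorem with trivial bounds.

The Kakeya and Nikodym maximal conjectures follow, by \cite{Tao}, from the local smoothing theorem of OpenAI \cite{OAI}; see \cite{XW} for an exposition of the latter. They concern tubes of a given eccentricity $\eta$, with constants that blow up as $\eta\to0$. A segment has no thickness, so these estimates leave open the contribution of arbitrarily high frequencies to $M_\om$. That contribution is our main concern. We do not use \cite{OAI}: the only Kakeya-type input is Wolff's theorem \cite{Wolff}.

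To isolate the high frequencies we follow \cite{DM,Kim}. Fix a Schwartz function $\phi\geq\ind_{[-2,2]}$ on $\R$ with $\wh\phi$ supported in $[-1,1]$. Fix also a smooth radial function $\vp$ on $\R^n$ that equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. For $0<\eta\leq1$, set
\begin{gather*}
A_{v,h}f(x)=\int f(x-htv)\phi(t)\,dt,\\
\M_v^\eta f=\sup_{h\in2^\Z}|A_{v,h}(I-\vp(h\eta D))f|,\qquad\M_\om^\eta f=\sup_{v\in\om}\M_v^\eta f.
\end{gather*}
The multipliers defining $\M_v^\eta$ are supported in
\[ C_{v,\eta}=\{\xi:|v\cdot\xi|\leq\eta|\xi|\}. \]
Hence $\norm{\M^\eta_\om}_{L^2}^2$ is bounded by a constant times the maximal overlap of the sets $C_{v,\eta}$. This alone gives no gain as $\eta\to0$, since $\om$ may have $\sim\delta^{2-n}$ points exactly on a hyperplane. The next result lets us discard the worst overlaps. By a \emph{simplicial cone} we mean a set $\{\xi:w_i\cdot\xi>0,\ 1\leq i\leq n\}$, where $w_1,\dots,w_n$ is a basis of unit vectors.

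\begin{theorem}\label{thm:ortho}
Let $\om\subset\Sp^{n-1}$ be finite and $0<\eta\leq1$. Let $\{W_j\}$ be a finite family of disjoint measurable sets, with $W_j$ contained in a simplicial cone $\sigma_j$. For $v\in\om$, put
\[ J(v)=\{j:W_j\cap C_{v,\eta}\neq\emptyset,\ \sigma_j\cap v^\perp=\emptyset\},\qquad U_v=C_{v,\eta}\setminus\bigcup_{j\in J(v)}W_j. \]
Then, with a constant independent of the cones,
\[ \norm{\M_\om^\eta}_{L^2}^2\les\Big\|\sum_{v\in\om}\ind_{U_v}\Big\|_{L^\infty}+\max_{v\in\om}\#J(v). \]
\end{theorem}

For separated directions, this yields a power saving over the bound $\norm{M_\om}_{L^2}^2\les\delta^{2-n}$.

\begin{theorem}\label{thm:high}
Let $n\geq3$, $0<\epsilon<1$ and $\delta^2\leq\eta\leq\delta<1$, and put $R=\delta/\eta$. If $\om\subset\Sp^{n-1}$ is $\delta$-separated, then
\[ \norm{\M_\om^\eta}_{L^2}^2\les R^{\epsilon-1}\delta^{2-n}+\delta^{-\epsilon}R^{n-1}. \]
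\end{theorem}

The first term reflects the number of directions in a typical slab of width $\eta$. The second accounts for the slabs that contain many more. We count these by a high--low argument of the kind introduced by Guth, Solomon and Wang \cite{GSW}. Near each such slab we divide the frequency space using the cutting lemma of Chazelle and Friedman \cite{CF}. The use of iterated maximal functions on an orthant, in the proof of Theorem \ref{thm:ortho}, is in the spirit of work on lacunary directions \cite{NSW,PR}.

We do not prove the full conjecture. Arbitrary direction sets and the range $3-\frac2n<p\leq n$ are left open, and two remarks indicate why. First, suppose that $\om$ contains a $\delta$-net of the equator $\{v_n=0\}$. Modulating the $(n-1)$-dimensional ball example rapidly in $x_n$ shows that $\norm{\M_\om^\eta}_{L^2}^2\ges\delta^{3-n}$ for every $\eta$. So interpolating an $L^2$-bound for $\M_\om^\eta$ with the $L^\infty$-bound, as we do, cannot go past $p=3$. Second, for any $a_1,\dots,a_N$ in the unit ball of $\R^{n-2}$, the vectors $(j/N,a_j,1)$ have $c/N$-separated directions. Thus the conjecture for equidistributed sets in $\R^n$ would give an $O(N^\epsilon)$ bound on $L^n(\R^{n-1})$ for $N$ \emph{arbitrary} directions.

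\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:large}}
Here we take Theorem \ref{thm:high} for granted; it is proved in Section \ref{sec:high}, using Section \ref{sec:ortho}. We shall show that every $\delta$-separated $\om$ satisfies
\begin{equation}\label{eqn:goal}
\norm{M_\om}_{L^p}^p+\norm{T_\om}_{L^p}^p\les\delta^{p-n},\qquad1<p<3-\tfrac2n.
\end{equation}
We may assume that $\delta$ is small. We write $M_{HL}$ for the Hardy--Littlewood maximal operator on $\R^n$.

\subsection{Averages over tubes}
Consider tubes of length $1$ and radius $\eta\leq\frac12$. Let $\Ka_\eta f(v)$ be the supremum of the averages of $|f|$ over those with direction $v$. Let $\Ny_\eta f(x)$ be the supremum over those centered at $x$. Wolff's theorem \cite{Wolff} gives, for $q_0=\frac{n+2}2$ and every $\epsilon>0$,
\begin{equation}\label{eqn:wolff}
\norm{\Ka_\eta f}_{L^{q_0}(\Sp^{n-1})}^{q_0}+\norm{\Ny_\eta f}_{L^{q_0}(\R^n)}^{q_0}\les\eta^{q_0-n-\epsilon}\norm f_{q_0}^{q_0}.
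\end{equation}
We need a version without $\epsilon$. The following lemma is an elementary relative of the $\epsilon$-removal argument in \cite{Tao}, and may be known to experts.

\begin{lem}\label{lem:remove}
If $1<q<q_0$, then $\norm{\Ny_\eta}_{L^q}^q\les\eta^{q-n}$.
\end{lem}
\begin{proof}
We dilate by $L=1/\eta$. Let $\mathbf T(x,v)$ be the $2n$-neighborhood of the segment $x+[-L,L]v$. Given $E\subset\Z^n$ and $\Lambda\geq1$, let $F$ be the set of $x\in\R^n$ such that $\#(E\cap\mathbf T(x,v))\geq\Lambda$ for some $v$. We claim that
\begin{equation}\label{eqn:discrete}
|F|\les L^n\Lambda^{-q}\#E,\qquad1<q<q_0.
\end{equation}
This is a restricted weak type estimate for $(c_y)\mapsto\sup_v\sum_{y\in\Z^n\cap\mathbf T(x,v)}|c_y|$. By interpolation, that operator then maps $\ell^q$ to $L^q$ with norm $O(L^{n/q})$. Taking $c_y=\int_{y+[0,1)^n}|f|$ gives the lemma.

To prove \eqref{eqn:discrete}, we may replace $F$ by its part in a cube of side $L$, and $E$ by its part in a fixed dilate of that cube. Then $|F|\leq L^n$, so we may assume that $1\leq\#E\leq\Lambda^q$ and that $\Lambda$ is large. Put $\rho=\Lambda^{2q}$. If $L\leq\rho^3$, apply the bound for $\Ny$ in \eqref{eqn:wolff} to the characteristic function of $E+[0,1)^n$. It gives $|F|\les L^{n+\epsilon}\Lambda^{-q_0}\#E$, which suffices when $\epsilon$ is small.

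Suppose now that $L>\rho^3$. For each $x\in F$ choose a tube $\mathbf T=\mathbf T(x,v)$ containing at least $\Lambda$ points of $E$. There are three cases.

(a) The points $x$ with $\dist(x,E)\leq\rho^2$ have measure $\les\rho^{2n}\#E\leq L^n\rho^{-n}\#E$.

(b) If $\mathbf T$ contains $y,y'\in E$ with $|y-y'|\geq\rho$, then $x$ is within $O(L)$ of $y$ and within $O(L/\rho)$ of the line through $y$ and $y'$. These $x$ have measure $\les(\#E)^2L^n\rho^{1-n}\leq L^n\Lambda^{-3q}\#E$.

(c) Otherwise $E\cap\mathbf T$ lies in a ball $B_z=B(z,(n+1)\rho)$ with $z\in\rho\Z^n$, and $\rho^2\les|x-z|\les L$. The vector $u=(x-z)/|x-z|$ is then within $O(1/\rho)$ of $\pm v$. Hence some tube of direction $u$, length $O(\rho)$ and radius $O(1)$ contains $\Lambda$ points of $E\cap B_z$. By the bound for $\Ka$ in \eqref{eqn:wolff}, the directions $u$ with this property have measure $\les\rho^\epsilon\Lambda^{-q_0}\#(E\cap B_z)$. Using polar coordinates about $z$ and summing in $z$, we see that these $x$ have measure $\les L^n\rho^\epsilon\Lambda^{-q_0}\#E$.

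For small $\epsilon$, all three bounds imply \eqref{eqn:discrete}.
\end{proof}

For dyadic $\eta\leq\frac12$, define
\[ S^\eta_\om f=\sup_{v\in\om}\sup_{h\in2^\Z}|A_{v,h}f_h|,\qquad f_h=(\vp(h\eta D)-\vp(2h\eta D))f. \]

\begin{lem}\label{lem:S}
If $2\leq q<q_0$, then $\norm{S_\om^\eta}_{L^q}^q\les\eta^{q-n}$.
\end{lem}
\begin{proof}
We have $f_h=\vp(h\eta D/2)f_h$. Let $\mathbf T_v$ be the tube of length $1$, radius $\eta$ and direction $v$ centered at the origin. The kernel of $A_{v,1}\vp(\eta D/2)$ is bounded by a constant times $\sum_{j\geq0}2^{-j}|2^j\mathbf T_v|^{-1}\ind_{2^j\mathbf T_v}$. By scaling and Lemma \ref{lem:remove},
\[ \Big\|\sup_{v\in\om}|A_{v,h}f_h|\Big\|_q^q\les\eta^{q-n}\norm{f_h}_q^q. \]
Now sum in $h$. The estimate $\sum_h\norm{f_h}_q^q\les\norm f_q^q$ follows by interpolation between $q=2$ and $q=\infty$.
\end{proof}

\subsection{The bound for $M_\om$}
Let $2<p<3-\frac2n$. The quantity
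\[ \gamma=\frac{q-2}{n-q+1} \]
increases to $1-\frac2n$ as $q$ increases to $q_0$. Choose $q<q_0$ so that $p-2<\gamma$. Then $p<q$ and $n\gamma<n-2$. Let $\eta_0$ be the dyadic number with $\delta^{1+\gamma}\leq\eta_0<2\delta^{1+\gamma}$. For $f\geq0$ we have $M_\om f\les\sup_{v\in\om,\,h\in2^\Z}A_{v,h}f$ and $|A_{v,h}\vp(hD)f|\les M_{HL}f$. Telescoping gives
\begin{equation}\label{eqn:split}
M_\om f\les M_{HL}f+\sum_{\eta_0\leq\eta\leq1/2}S_\om^\eta f+\M_\om^{\eta_0}f,
\end{equation}
where $\eta$ is dyadic.

The terms with $\eta>\delta/2$ have total norm $\les\delta^{1-n/p}$, by Lemma \ref{lem:S} with exponent $p$.

For $\eta_0\leq\eta\leq\delta$ we have $R=\delta/\eta\leq\delta^{-\gamma}$. If $\epsilon\leq n-2-n\gamma$, then $\delta^{-\epsilon}R^n\leq\delta^{2-n}$, and Theorem \ref{thm:high} becomes
\begin{equation}\label{eqn:decay}
\norm{\M_\om^\eta}_{L^2}^2\les R^{\epsilon-1}\delta^{2-n}.
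\end{equation}
Since $S_\om^\eta f\leq\M_\om^\eta f+\M_\om^{2\eta}f$, the same bound holds for $S_\om^\eta$ when $\eta_0\leq\eta\leq\delta/2$. Write $p=2(1-\theta)+q\theta$, and note that $\theta(n-q+1)=(p-2)/\gamma<1$. Interpolation with Lemma \ref{lem:S} gives
\[ \norm{S_\om^\eta}_{L^p}^p\les(R^{\epsilon-1}\delta^{2-n})^{1-\theta}(R^{n-q}\delta^{q-n})^\theta=\delta^{p-n}R^{\theta(n-q+1)-1+\epsilon(1-\theta)}. \]
The exponent of $R$ is negative for small $\epsilon$, so these terms form a geometric series.

Finally, $\M_\om^{\eta_0}$ has norm $O(1)$ on $L^\infty$. Interpolation with \eqref{eqn:decay} gives, for small $\epsilon$,
\[ \norm{\M_\om^{\eta_0}}_{L^p}^p\les\delta^{2-n+\gamma(1-\epsilon)}\leq\delta^{p-n}. \]
This proves \eqref{eqn:goal} for $M_\om$ when $p>2$. The range $1<p\leq2$ follows by interpolation with the trivial weak type $(1,1)$ bound $O(\#\om)=O(\delta^{1-n})$.

\subsection{The bound for $T_\om$}
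The operator on $\R$ with multiplier $m$ is a Calder\'on--Zygmund operator. Let $T_v^*$ be its maximal truncation, acting on the lines parallel to $v$, and put $T_\om^*f=\sup_{v\in\om}T_v^*f$. Since $|T_vf|\leq T_v^*f+C|f|$ almost everywhere, it is enough to bound $T_\om^*$. We use two one-dimensional facts on each line. The first is that $T_v^*$ is of weak type $(1,1)$. The second is the exponential good-$\lambda$ inequality (see \cite{Buc})
\[ |\{T_v^*f>2\lambda,\ M_vf\leq\beta\lambda\}|\leq Ce^{-c/\beta}|\{T_v^*f>\lambda\}|,\qquad0<\beta\leq1. \]
Demeter and Di Plinio \cite{DD} used this inequality to compare $T_\om$ with $M_\om$ at the cost of a factor $\log\#\om$. We avoid that factor by letting $\beta$ depend on $\lambda$.

Let $1<p<p_1<3-\frac2n$ and $f=\ind_E$, and write $\lambda=s\delta$. The weak type $(1,1)$ bound gives
\[ \sum_{v\in\om}|\{T_v^*f>\lambda\}|\les\delta^{-n}s^{-1}|E|. \]
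For $s\leq1$, this is at most $\delta^{-n}s^{-p}|E|$. For $s>1$, the bound for $M_\om$ on $L^{p_1}$ yields
\begin{align*}
|\{T_\om^*f>2\lambda\}|&\leq|\{M_\om f>\beta\lambda\}|+Ce^{-c/\beta}\sum_{v\in\om}|\{T_v^*f>\lambda\}|\\
&\les\delta^{-n}\big((\beta s)^{-p_1}+e^{-c/\beta}s^{-1}\big)|E|.
\end{align*}
With $1/\beta=C'\log(2s)$ and $C'$ large, this is again $\les\delta^{-n}s^{-p}|E|$. Thus $T_\om^*$ is of restricted weak type $(p,p)$ with constant $O(\delta^{1-n/p})$ for every $1<p<3-\frac2n$. Interpolation completes the proof of \eqref{eqn:goal}, and hence of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:large}}
As $p_1$ increases to $3-\frac2n$, the number $\frac{n-p_1}{n-1}$ tends to $\frac{n-2}n$. Interpolate Theorem \ref{thm:main} at $p_1$ with the trivial bound $O((\#\om)^{1/r})$ on $L^r$, taking $p_1$ close to $3-\frac2n$ and $r$ large.

\section{The almost-orthogonality principle: Proof of Theorem \ref{thm:ortho}}\label{sec:ortho}
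Write $P_W$ for the operator with Fourier multiplier $\ind_W$. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For a simplicial cone $\sigma=\{\xi:w_i\cdot\xi>0,\ 1\leq i\leq n\}$, put $M_\sigma=M_{w_1}\cdots M_{w_n}$. This operator is bounded on $L^2$, uniformly in $\sigma$. The next lemma shows that on $\sigma$ it controls all directions with $\sigma\cap v^\perp=\emptyset$, and all lengths, at once.

\begin{lem}\label{lem:cone}
Suppose that $g\in L^2$, $g=P_\sigma g$ and $\sigma\cap v^\perp=\emptyset$. Then, almost everywhere, $\M_v^\eta g\les M_\sigma M_{HL}g$.
\end{lem}
\begin{proof}
Write $v=\sum_ic_iw_i$. Since $v\cdot\xi$ does not vanish on $\sigma$, the nonzero $c_i$ all have the same sign. For $\xi\in\sigma$, the numbers $s_i=hc_iw_i\cdot\xi$ therefore satisfy $|s_i|\leq|s_1+\dots+s_n|$. In view of the support of $\wh\phi$,
\[ \wh\phi(hv\cdot\xi)=\wh\phi(s_1+\dots+s_n)\prod_{i=1}^n\chi(s_i)=\wh\Phi(s_1,\dots,s_n), \]
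where $\Phi$ is a fixed Schwartz function on $\R^n$. So if $G=P_\sigma G$, then
\[ A_{v,h}G(x)=\int G\Big(x-h\sum_it_ic_iw_i\Big)\Phi(t)\,dt. \]
As $|\Phi(t)|\les\prod_i(1+t_i^2)^{-1}$, integrating in one variable at a time gives $|A_{v,h}G|\les M_\sigma G$. Apply this to $G=(I-\vp(h\eta D))g$, which satisfies $|G|\les M_{HL}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ortho}]
The sets $U_v$ and $W_j$, $j\in J(v)$, are disjoint and cover $C_{v,\eta}$. Hence
\[ \M_v^\eta f\leq\M_v^\eta P_{U_v}f+\sum_{j\in J(v)}\M_v^\eta P_{W_j}f. \]
The first term is $\les M_vM_{HL}P_{U_v}f$. To the sum we apply Lemma \ref{lem:cone} and the Cauchy--Schwarz inequality. Taking the supremum over $v$ gives
\[ (\M_\om^\eta f)^2\les\sum_{v\in\om}(M_vM_{HL}P_{U_v}f)^2+\Big(\max_{v\in\om}\#J(v)\Big)\sum_j(M_{\sigma_j}M_{HL}P_{W_j}f)^2. \]
Now integrate, and use Plancherel's theorem and the disjointness of the $W_j$.
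\end{proof}

\section{The high-frequency estimate: Proof of Theorem \ref{thm:high}}\label{sec:high}
Put $d=n-1$. We may assume that $\delta\leq\frac14$. After splitting $\om$ into $O(1)$ parts and rotating, we may also assume that $v_n\geq\frac34$ for all $v\in\om$. Write $\bar v=v/v_n=(a_v,1)$. Then $|\bar v|\leq\frac43$, and the points $a_v$ are $\delta$-separated in the unit ball of $\R^d$.

We parametrize frequencies by the cylinder $Z=\Sp^{d-1}\times\R\subset\R^n$, setting $z(\xi)=\xi/|\xi'|$ for $\xi=(\xi',\xi_n)$. Let $\tau=4\eta$. If $\xi\in C_{v,\eta}$, then $|\xi_n|\leq|\xi'|+\frac13|\xi|$, so $|\xi|\leq3|\xi'|$. Therefore
\begin{equation}\label{eqn:slab}
|\bar v\cdot z(\xi)|\leq\tau\qquad\text{for }\xi\in C_{v,\eta}\setminus\{0\}.
\end{equation}
For $z\in Z$ and $t>0$, let
\[ \nu(z,t)=\#\{v\in\om:|\bar v\cdot z|\leq t\}. \]
This counts the points $a_v$ in a slab of width $2t$. By separation, there is $C_0\geq1$ such that
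\begin{equation}\label{eqn:trivial}
\nu(z,t)\leq C_0t\delta^{-d}\qquad\text{for }t\geq\delta.
\end{equation}

\subsection{Counting the rich slabs}
Let $K\geq4$ be a large constant, to be chosen depending on $n$ and $\epsilon$, and define the increasing function
\[ k(t)=C_0Kt\delta^{-d}(\delta/t)^\epsilon. \]
Note that $k(\tau)\geq C_0\tau\delta^{-d}\geq1$, since $d\geq2$ and $\delta^2\leq\eta\leq\delta$.

By a \emph{scale} we mean a number $t=2^j\tau\leq\delta$ with $j\geq0$. Let $Z_t$ be the set of $z\in Z$ for which $t$ is the largest scale with $\nu(z,t)>k(t)$. These sets are bounded, Borel and disjoint. Using \eqref{eqn:trivial} in the case $\tau>\delta$, we have
\begin{equation}\label{eqn:poor}
\nu(z,\tau)\leq k(\tau)\qquad\text{for }z\notin\bigcup_tZ_t.
\end{equation}
Moreover,
\begin{equation}\label{eqn:stop}
\nu(z,ut)\leq2\Big(u^{1-\epsilon}+\frac uK\Big)k(t)\qquad\text{for }z\in Z_t,\ u\geq1.
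\end{equation}
To see this, pick $s=2^j\tau\in(ut,2ut]$. If $s\leq\delta$, then $\nu(z,s)\leq k(s)\leq(2u)^{1-\epsilon}k(t)$ by the maximality of $t$. Otherwise \eqref{eqn:trivial} gives $\nu(z,s)\leq2uk(t)/K$.

Let $Y_t$ be a maximal $t$-separated subset of $Z_t$.

\begin{lem}\label{lem:count}
If $K$ is large enough, then $\#Y_t\les t^{1-d}k(t)^{-2}\,\#\om$ for every scale $t$.
\end{lem}
\begin{proof}
Write $\phi=\phi_K+\psi$, where $\wh{\phi_K}(s)=\wh\phi(s)\chi(Ks)$. Then $\wh\psi$ is supported in $\{1/K\leq|s|\leq1\}$, and $|\phi_K(u)|\leq CK^{-1}(1+|u|/K)^{-2}$. Here and in the next paragraph $C$ is independent of $K$. Put
\[ F(z)=\sum_{v\in\om}\psi(\bar v\cdot z/t). \]

Let $y\in Y_t$ and $z\in Z$ with $|z-y|<t/2$, so that $|\bar v\cdot z-\bar v\cdot y|\leq t$ for all $v\in\om$. Since $\phi\geq\ind_{[-2,2]}$,
\[ \sum_{v\in\om}\phi(\bar v\cdot z/t)\geq\nu(y,t)>k(t). \]
On the other hand, \eqref{eqn:stop} gives $\nu(y,ut)\leq4K^{-\epsilon}uk(t)$ for $u\geq K$. Hence
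\[ \sum_{v\in\om}|\phi_K(\bar v\cdot z/t)|\leq\frac CK\sum_{j\geq0}4^{-j}\nu(y,2^{j+1}Kt)\leq CK^{-\epsilon}k(t). \]
Fix $K$ so that the last bound is at most $k(t)/2$. Then $|F|\geq k(t)/2$ on the sets $Z\cap B(y,t/2)$, $y\in Y_t$. These are disjoint and have measure $\sim t^d$, so
\begin{equation}\label{eqn:lower}
t^dk(t)^2\,\#Y_t\les\int_Z|F|^2.
\end{equation}

For the upper bound, write $z=(\omega,b)\in\Sp^{d-1}\times\R$, so that $\bar v\cdot z=a_v\cdot\omega+b$. Apply Plancherel's theorem in $b$, and then polar coordinates, recalling that $\wh\psi$ vanishes for $|s|<1/K$:
\begin{align*}
\int_Z|F|^2&=\frac t{2\pi}\int_{\Sp^{d-1}}\int_\R|\wh\psi(s)|^2\Big|\sum_{v\in\om}e^{is\omega\cdot a_v/t}\Big|^2\,ds\,d\omega\\
&\les t\int_{\R^d}\Big|\sum_{v\in\om}e^{i\zeta\cdot a_v/t}\Big|^2e^{-|\zeta|^2}\,d\zeta\les t\sum_{v,w\in\om}e^{-|a_v-a_w|^2/(4t^2)}.
\end{align*}
Since $t\leq\delta$, the points $a_v/t$ are $1$-separated, and the last expression is $\les t\,\#\om$. Together with \eqref{eqn:lower}, this proves the lemma.
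\end{proof}

\subsection{Dividing the frequency space}
We use the cutting lemma \cite{CF} in the form of \cite[Theorem 6.5.3]{Mat}. It states that, given $N$ hyperplanes in $\R^d$ and $1<r\leq N$, one can divide $\R^d$ into $O(r^d)$ possibly unbounded simplices, the interior of each meeting at most $N/r$ of the hyperplanes.

\begin{lem}\label{lem:cut}
Given $N$ hyperplanes through the origin of $\R^n$ and $\kappa\geq1$, there are $O((1+N/\kappa)^d)$ disjoint simplicial cones that cover $\R^n$ up to a null set, each meeting at most $\kappa$ of the hyperplanes.
\end{lem}
\begin{proof}
In the affine hull of each facet of $[-1,1]^n$, apply the cutting lemma so that each cell meets at most $\kappa$ hyperplanes. (No cutting is needed if at most $\kappa$ of them meet this affine hull.) Intersect each cell with the facet and triangulate the result into $O(1)$ simplices. Take the cones over the interiors of those of dimension $d$.
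\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Partition each $Z_t$ into Borel sets $Z_{t,y}\subset B(y,t)$, $y\in Y_t$, and put
\[ \om_{t,y}=\{v\in\om:|\bar v\cdot y|\leq4t\}. \]
By \eqref{eqn:stop}, $\#\om_{t,y}\leq10k(t)$. Apply Lemma \ref{lem:cut} to the hyperplanes $v^\perp$, $v\in\om_{t,y}$, with $\kappa=k(\tau)$. This gives a family $\Sigma_{t,y}$ of $O((k(t)/\kappa)^d)$ cones. We use Theorem \ref{thm:ortho} with the disjoint sets
\[ W_{t,y,\sigma}=\{\xi\in\sigma:\xi'\neq0,\ z(\xi)\in Z_{t,y}\}\subset\sigma,\qquad y\in Y_t,\ \sigma\in\Sigma_{t,y}. \]
By \eqref{eqn:slab} and $\tau\leq t$,
\begin{equation}\label{eqn:meet}
W_{t,y,\sigma}\cap C_{v,\eta}\neq\emptyset\quad\Longrightarrow\quad v\in\om_{t,y}.
\end{equation}

We first check that
\begin{equation}\label{eqn:overlap}
\sum_{v\in\om}\ind_{U_v}(\xi)\leq\kappa\qquad\text{for almost every }\xi.
\end{equation}
If $z(\xi)$ lies in no $Z_t$, this follows from \eqref{eqn:slab} and \eqref{eqn:poor}. Almost every other $\xi$ lies in some $W_{t,y,\sigma}$. If such a $\xi$ belongs to $U_v$, then $v\in\om_{t,y}$ by \eqref{eqn:meet}, and $v^\perp$ meets $\sigma$ by the definition of $U_v$. At most $\kappa$ directions have both properties.

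Next we bound $\#J(v)$ on average. By \eqref{eqn:meet} and Lemma \ref{lem:count},
\[ \sum_{v\in\om}\#J(v)\les\sum_t\#Y_t\,k(t)\Big(\frac{k(t)}\kappa\Big)^d\les\frac{\#\om}{\kappa^d}\sum_t\Big(\frac{k(t)}t\Big)^{d-1}. \]
The ratio $k(t)/t$ decreases geometrically as $t$ runs through the scales. The right side is therefore
\[ \les\frac{\#\om}{\kappa\tau^{d-1}}\les\frac{\delta^d}{\tau^d}\,\#\om\les R^d\,\#\om. \]
By Chebyshev's inequality, there is $\om'\subset\om$ with $\#(\om\setminus\om')\leq\delta^\epsilon\#\om$ such that $\#J(v)\les\delta^{-\epsilon}R^d$ for all $v\in\om'$. Theorem \ref{thm:ortho}, applied to $\om'$, and \eqref{eqn:overlap} give
\[ \norm{\M_{\om'}^\eta}_{L^2}^2\les\kappa+\delta^{-\epsilon}R^d\les R^{\epsilon-1}\delta^{2-n}+\delta^{-\epsilon}R^{n-1}. \]

The set $\om\setminus\om'$ is again $\delta$-separated, so the whole construction can be repeated for it. Since $\#\om\les\delta^{-d}$, no directions remain after $O(1/\epsilon)$ repetitions. Adding the resulting estimates proves the theorem.
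\end{proof}

\end{document}
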